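\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title{Tilting bundles on compactifications of classical groups}
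\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the wonderful compactification of a complex semisimple
adjoint group of classical type has a tilting bundle. Its derived
category is therefore that of a finite dimensional algebra. The same
holds for all its orbit closures, and for a cofinal family of regular
compactifications of any reductive group of classical type with
connected centre. In particular, the equivariant and ordinary
$K$-rings of these varieties have bases of vector bundles with no
higher extensions between them.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected complex reductive group, with maximal torus
$T$, Weyl group $W$ and adjoint group $G_{ad}$. We say that $G$ is of
{\it classical type} if every simple factor of $G_{ad}$ is of type
$A$, $B$, $C$ or $D$. Let $\tG$ be a finite cover of $G$ which is the
product of a torus and a simply connected group.

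The equivariant $K$-ring of a regular compactification $X$ of $G$ was
determined by Uma \cite{U}, following Brion's work on the Chow ring
\cite{Br}. For the wonderful compactification she found a basis built
from the Steinberg basis of the representation ring of a maximal
torus, and asked for its geometric meaning. Behind this lies a
question about sheaves: can the $K$-theory of $X$ be accounted for by
finitely many vector bundles which determine the whole derived
category $\D(X)$?

Recall that a vector bundle $\cT$ on a smooth projective variety $X$
is {\it tilting} if it generates $\D(X)$ and $\Ext^i(\cT,\cT)=0$ for
$i>0$. Then $\D(X)$ is equivalent to the bounded derived category of
finite dimensional $\End(\cT)$-modules. Our main results are the
following (see Theorems \ref{main} and \ref{cofinal}).

\medskip\noindent{\bf Theorem A.} {\it The wonderful compactification
of a semisimple adjoint group of classical type has a tilting bundle.}

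\medskip\noindent{\bf Theorem B.} {\it Let $G$ be of classical type
with connected centre. Every regular compactification of $G$ is
dominated by a projective regular compactification $X$ such that $X$
and all its $G\times G$-orbit closures have tilting bundles.}
\medskip

Tilting bundles on Grassmannians and quadrics are due to Kapranov
\cite{Kap}, and on rational surfaces to Hille and Perling \cite{HP}.
For smooth projective toric varieties, full exceptional collections
exist by Kawamata \cite{Kaw}, but King's question \cite{Ki} on the
existence of tilting bundles is open. The two works closest to ours
are those of Samokhin and van der Kallen \cite{SK}, who lift the
Steinberg basis to a full exceptional collection of complexes on every
flag variety, and of Bakhtary \cite{Ba}, who shows that a smooth
blow-up has a tilting bundle if the base and the centre do. (The
wonderful compactifications treated in \cite{Ba} are those of
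arrangements, not of groups.)

In type $A$, Theorem A is close to \cite{Kap} and \cite{Ba}. The other
types present two further difficulties. The centres to be blown up are
built from nontrivial bundles of Lagrangian Grassmannians or spinor
varieties, and tilting bundles on the base and the fibre do not
obviously give one on the total space. Moreover, in type $D$ we have
to pass through a flip, and the functor attached to a flip does not in
general preserve vector bundles.

In \S1 we introduce {\it positive} exceptional collections. They yield
tilting bundles, and they pass to fibre bundles and to three kinds of
birational modification. The gluing argument and the degree estimate
used there are adapted from \cite{Ba}.

In \S2 we construct a positive full collection on any flag variety,
with control of its restriction to lines. This auxiliary result uses
van der Kallen's modules \cite{vdK} and the collection of \cite{SK}.
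The point is to reorder the latter by the norm of the Steinberg
weights.

In \S3 we relate the wonderful compactification to a flag variety and
prove Theorems A and B. The control on lines is what carries the
collection across the flip. Corollary \ref{kth} gives the resulting
bases in $K$-theory. We do not settle the exceptional types, nor the
case of an arbitrary regular compactification, which contains King's
question.

\section{Preliminaries}

\subsection{Regular compactifications}

We use the following standard facts (see \cite{DP1} and
\cite[Chapter 6]{BK}). Regular compactifications of $G$ correspond to
smooth fans subdividing the positive Weyl chamber in
$X_*(T)\otimes\mathbb{R}$. Rays correspond to boundary divisors, and
star subdivisions to blow-ups of orbit closures.

The wonderful compactification of $G_{ad}$ corresponds to the chamber
itself. Its Picard group is the weight lattice, and is rationally
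spanned by the boundary divisors. The line bundle $\cL_\lambda$ is
globally generated if $\lambda$ is dominant. Each orbit closure is a
homogeneous bundle over a product of two flag varieties. Its fibre is
the wonderful compactification of the adjoint group of a Levi
subgroup, on which the unipotent radical of the stabilizer acts
trivially.

\subsection{Positive collections}

In this section all varieties are smooth and projective over $\bC$,
and all functors are derived. We write $\D(Y)$ for the bounded derived
category of coherent sheaves, and $\D^K(Y)$ for its equivariant
version when a reductive group $K$ acts on $Y$.

An object is {\it connective} if it has no cohomology sheaves in
positive degrees, and {\it coconnective} if its derived dual is
connective. Equivalently, it is locally a complex of vector bundles in
degrees $\le0$, respectively $\ge0$. An object with both properties is
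a vector bundle.

For a set $S$ of objects, $\langle S\rangle$ is the thick subcategory
it generates. We write $\langle S\rangle_+$ (resp.\
$\langle S\rangle_-$) for the closure of $S$ under extensions, direct
summands and the shift $[1]$ (resp.\ $[-1]$).

Let $E_1,\ldots,E_m$ be an exceptional collection, so that
$\RHom(E_i,E_i)=\bC$ and $\RHom(E_j,E_i)=0$ for $j>i$. Put
$\cA_i=\langle E_1,\ldots,E_i\rangle$. The {\it dual objects} $F_i$
are the left mutations of $E_i$ through $\cA_{i-1}$. They form an
exceptional collection in the opposite order, and are characterized in
$\cA_m$ by $\RHom(E_i,F_j)=\delta_{ij}\bC$.

\begin{definition}
The collection is {\em positive} if all $E_i$ are coconnective and all
$F_i$ are connective. A variety $Y$ is {\em positive} if $\D(Y)$ has a
positive full exceptional collection.
\end{definition}

Part (a) below is the gluing construction of \cite{LVY}, in the form
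used in \cite[Theorem 3.1]{Ba}.

\begin{proposition}\label{glue}
Let $(E_i)$ be an exceptional collection in $\D(Y)$ or $\D^K(Y)$.
\begin{enumerate}
\item[(a)] If it is positive, there are vector bundles $\cT_i\in\cA_i$
such that
\begin{equation}\label{tilt}
\cT_i\simeq E_i \mbox{ in } \cA_i/\cA_{i-1},\qquad
\Ext^{>0}(\cT_i,\cT_j)=0\quad\mbox{for all }i,j.
\end{equation}
They lie in $\langle F_1,\ldots,F_m\rangle_+\cap\langle
E_1,\ldots,E_m\rangle_-$. In particular a positive variety has a
tilting bundle.
\item[(b)] Conversely, if vector bundles $\cT_i\in\cA_i$ satisfy
\eqref{tilt}, then $F_i\in\langle\cT_1,\ldots,\cT_i\rangle_+$ and
$E_i\in\langle\cT_1,\ldots,\cT_i\rangle_-$. In particular the
collection is positive.
\end{enumerate}
\end{proposition}

\begin{pf}
(a) Suppose that $\cT'=\bigoplus_{j<i}\cT_j$ has been constructed.
Then $\cA_{i-1}$ is the homotopy category of bounded complexes of
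summands of sums of copies of $\cT'$. In the mutation triangle
$C\to E_i\to F_i$, represent $C$ by such a complex, with brutal
truncations $C^{\ge1}\to C\to C^{\le0}$. Let $\cT_i$ be the cone of
$C^{\ge1}\to E_i$. We get triangles
$$E_i\to\cT_i\to C^{\ge1}[1],\qquad C^{\le0}\to\cT_i\to F_i .$$
By induction $\cT_i$ lies in both classes in the statement, so it is a
vector bundle. The first triangle gives $\Ext^{>0}(\cT_i,\cT')=0$ and
$\RHom(\cT_i,F_i)=\bC$. The second then gives
$\Ext^{>0}(\cT',\cT_i)=0$ and $\Ext^{>0}(\cT_i,\cT_i)=0$.

(b) The object $F_i$ is the cone of $C\to\cT_i$, where
$C\in\cA_{i-1}$ corresponds to a projective resolution of the
$\End(\cT')$-module $\Hom(\cT',\cT_i)$. Thus
$C\in\langle\cT'\rangle_+$. The argument for $E_i$ is dual.
\end{pf}

Let $K$ be a connected reductive group with simply connected derived
group. By \cite[Lemma 2.2]{Po}, every exceptional object on a smooth
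projective $K$-variety admits an equivariant structure.

\begin{lemma}\label{fib}
Let such a group $K$ act on a positive variety $Y$. Let $\pi:Z\to S$
be the bundle with fibre $Y$ associated to a principal $K$-bundle over
a positive variety $S$. Then $Z$ is positive. In particular, products
of positive varieties and projectivized vector bundles over positive
varieties are positive.
\end{lemma}

\begin{pf}
Choose equivariant structures on the objects $E_i$ of the collection
on $Y$. The $F_i$ inherit such structures. Let $\mathcal{E}_i$ and
$\mathcal{F}_i$ be the associated objects on $Z$, and let $E'_a,F'_a$
be the collection on $S$ and its dual. The objects
$\mathcal{E}_i\otimes\pi^*E'_a$, ordered lexicographically, are
coconnective and form an exceptional collection. It is full, since by
base change an object orthogonal to it restricts to zero on every
fibre. By the projection formula the dual objects are
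$\mathcal{F}_i\otimes\pi^*F'_a$, and these are connective. Finally,
projective space is positive by Beilinson's theorem and Proposition
\ref{glue}(b).
\end{pf}

\subsection{Birational modifications}

The following estimate is that of \cite[Theorem 4.1]{Ba}, applied to
dual collections.

\begin{proposition}\label{extend}
Let $j:M\hookrightarrow X$ be a smooth subvariety, and let $p:M\to Z$
be smooth of relative dimension $f$, with $Z$ positive. Let
$L_1,\ldots,L_b$ be line bundles on $M$, where $b\le f+1$. Suppose
that the functors $\Phi_k=j_*(p^*(-)\otimes L_k)$ are fully faithful
and that there is a semiorthogonal decomposition
$$\D(X)=\langle\cA,\Phi_1\D(Z),\ldots,\Phi_b\D(Z)\rangle .$$
Then a positive collection generating $\cA$ extends to a positive full
collection on $X$. The new objects and their duals are supported on
$M$.
\end{proposition}

\begin{pf}
Let $w$ be the codimension of $M$, and let $E_a,F_a$ be a positive
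full collection on $Z$ and its dual. We add the objects
$\Phi_k(E_a)[-w]$. They are coconnective by Grothendieck duality for
$j$. The duals of the old objects do not change.

Let $\mathbb{S}$ denote Serre functors, and let $\mathbb{R}$ be the
right mutation through the components $k+1,\ldots,b$. The object
$\mathbb{R}\Phi_k(\mathbb{S}_Z^{-1}F_a)$ has no morphisms to any
component other than the $k$-th. To that component it has the same
morphisms as $\Phi_k(\mathbb{S}_Z^{-1}F_a)$. By Serre duality on $X$
and on $Z$, the dual object of $\Phi_k(E_a)[-w]$ is therefore
$$\mathbb{S}_X\,\mathbb{R}\,\Phi_k(\mathbb{S}_Z^{-1}F_a)[-w].$$
It is supported on $M$. Each $\Phi_l$ is exact for the standard
$t$-structures, so its left adjoint is right exact. Hence each right
mutation raises the top cohomological degree by at most one. The top
degree of the displayed object is thus at most
$\dim Z+(b-k)+w-\dim X=b-k-f\le0$.
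\end{pf}

\begin{corollary}\label{moves}
\begin{enumerate}
\item[(a)] The blow-up of a positive variety along a positive
subvariety is positive.
\item[(b)] Let $(E_i)$ be a positive full collection on $Y$, and let
$\iota$ be an involution lying in a torus which acts on $Y$. Suppose
that the fixed locus of $\iota$ is positive, of pure codimension
$c\ge2$. Let $g:Y'\to Y$ be its blow-up and $\rho:Y'\to Y'/\iota$ the
quotient. Then $Y'/\iota$ has a positive full collection. Each of its
objects is either a summand of some $\rho_*g^*E_i$, with dual a
summand of $\rho_*g^*F_i$, or is supported on the branch divisor, as
is its dual.
\item[(c)] Let $C\subset X^+$ be the projectivization of a rank two
bundle over a positive variety. Suppose that its normal bundle
restricts to $\cO(-1)^{\oplus m}$, $m\ge2$, on each fibre $\gamma$.
Let $X^+\stackrel{g}{\leftarrow}X'\stackrel{q}{\to}X^-$ be the
standard flip: $g$ blows up $C$, and $q$ contracts the exceptional
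divisor along the curves $\gamma$. Assume that $X^-$ is projective,
and that $X^+$ has a positive full collection with
\begin{equation}\label{bal}
H^1(\gamma,F_i|_\gamma)=0=H^1(\gamma,E_i^\vee|_\gamma\otimes\cO(-1))
\end{equation}
for all $i$ and $\gamma$. Then $X^-$ is positive.
\end{enumerate}
\end{corollary}

\begin{pf}
In each case there is a decomposition as in Proposition \ref{extend},
where $\cA$ is the image of a fully faithful functor $\Psi$ and
$M\to Z$ is the projective bundle forming the exceptional locus:
\begin{center}
\begin{tabular}{c|l|c|c|l}
 & $\Psi$ & $f$ & $b$ & \\ \hline
(a) & pull-back (centre of codimension $c$) & $c-1$ & $c-1$ & \cite{Or}\\
(b) & $(\rho_*g^*(-))^{\iota}$, defined on $\D^{\mu_2}(Y)$ & $c-1$ & $c-2$ & \cite{KPS}\\
(c) & $q_*g^*$ & $m-1$ & $m-2$ & \cite{BO}, \cite{BFR}
\end{tabular}
\end{center}
The references put the copies of $\D(Z)$ on the left. Moving them to
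the right twists them by the anticanonical bundle. The decomposition
in (b) is local over $Y/\iota$, so the fixed locus may be
disconnected. It remains to find a positive collection generating
$\cA$. In (a) we take the pull-back.

In (b), linearize the $E_i$ for the torus. Then the objects $E_i$ and
$E_i\otimes\mathrm{sgn}$ form a positive full collection in
$\D^{\mu_2}(Y)$. Since $\rho$ is finite and flat, $\Psi$ preserves
both connective and coconnective objects.

In (c), let $N$ be connective on $X'$. The fibres of $q$ are points or
curves $\gamma$. So $q_*N$ has no cohomology above degree one, and the
fibres of its first cohomology sheaf are the groups
$H^1(\gamma,N|_\gamma)$. Thus $\Psi F_i$ is connective by
\eqref{bal}. So is $(\Psi E_i)^\vee=q_*(g^*E_i^\vee\otimes\omega_q)$,
since $\omega_q$ has degree $-1$ on $\gamma$.
\end{pf}

\section{Positive collections on flag varieties}

In this section $H$ is a simply connected semisimple group, $W$ is its
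Weyl group with longest element $w_0$, and $B\subset P$ are a Borel
and a parabolic subgroup. Put $Y=H/P$ and $\cB=H/B$. For a dominant
weight $\mu$, let $\cL_\mu$ be the corresponding globally generated
line bundle on $\cB$, and put $V_\mu=H^0(\cB,\cL_\mu)$ and
$\mu^*=-w_0\mu$. Let $P_\mu$ be the parabolic subgroup such that
$\cL_\mu$ comes from an ample bundle on $H/P_\mu$. We fix a
$W$-invariant Euclidean norm on weights.

\subsection{Two families of homogeneous bundles}

\begin{lemma}\label{split}
Let $R$ be a reduced closed $B$-stable subset of a flag variety of
$H$, or a reduced closed $H$-stable subset of a product of two.
\begin{enumerate}
\item[(a)] If $\pi$ is a projection obtained by enlarging the
parabolic subgroups, then the derived image $\pi_*\cO_R$ is
$\cO_{\pi(R)}$.
\item[(b)] If $L$ is a globally generated line bundle on the ambient
variety, then $H^{>0}(R,L)=0$, and every section of $L$ on $R$
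extends.
\end{enumerate}
\end{lemma}

\begin{pf}
This is standard. By Frobenius splitting \cite[\S\S2.2, 2.3]{BK},
intersections of such subsets are reduced and (b) holds for ample $L$.
Part (a) holds for a Schubert variety \cite[\S3.3]{BK}. It extends to
unions by Mayer--Vietoris, because minimal coset representatives show
that $\pi(R_1\cap R_2)=\pi(R_1)\cap\pi(R_2)$. For a product, treat one
factor at a time. Finally (a) reduces (b) to the ample case.
\end{pf}

For $u\in W/W_P$ let $Y_u$ be the Schubert variety, $\ell(u)$ its
dimension, and $\partial Y_u$ the complement of its open cell. Put
$u^*=w_0u$. We fix a {\it total} order $<$ on $W/W_P$ along which
$\ell$ is nondecreasing. For $x=hB\in\cB$ put $Y_u(x)=hY_u$, and let
$$Z_u=\{(y,x)\in Y\times\cB: y\in Y_u(x)\}.$$
Define $\partial Y_u(x)$ and $\partial Z_u$ in the same way, and let
$\mathcal{I}_u\subset\cO_{Z_u}$ be the ideal of $\partial Z_u$.

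Let $\theta_u$ be the sum of the fundamental weights $\omega_\alpha$
such that $Y_u$ is not stable under the minimal parabolic subgroup
$P^\alpha$. Put
$$\Omega=\{(u,\mu):\ \mu-\theta_u\mbox{ is dominant}\},\qquad
\lambda_u=(u,\theta_u).$$
Thus, for $\mu$ dominant, $(u,\mu)\in\Omega$ means that $Y_u$ is
$P_\mu$-stable. Sending $(u,\mu)$ to $-W_Pu^{-1}\mu$ identifies
$\Omega$ with the set of $W_P$-orbits of weights. So $\Omega$ indexes
the irreducible homogeneous bundles $L(u,\mu)$ on $Y$ by their
extremal weights. For $(u,\mu)\in\Omega$ define
$$\nabla(u,\mu)=\mathrm{pr}_{Y*}(\cO_{Z_u}\otimes\cL_\mu),\qquad
\Delta(u,\mu)=\big(\mathrm{pr}_{Y*}(\mathcal{I}_{u^*}\otimes
\cL_{\mu^*})\big)^\vee .$$
By Lemma \ref{split} these are homogeneous vector bundles, and
$\nabla(u,\mu)$ is a quotient of $V_\mu\otimes\cO_Y$. For $P=B$ they
come from the dual Joseph modules and the relative Schubert modules of
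\cite{vdK}. The next proposition is a parabolic form of results in
\cite{vdK} and \cite{SK}. We include a geometric proof.

\begin{proposition}\label{pair}
For $(u,\mu),(v,\nu)\in\Omega$, consider the complex of $H$-modules
$N=\RHom_Y(\Delta(v,\nu),\nabla(u,\mu))$.
\begin{enumerate}
\item[(i)] $N$ is concentrated in degree zero.
\item[(ii)] $N^H=\bC$ if $(v,\nu)=(u,\mu)$, and $N^H=0$ otherwise.
\item[(iii)] $N=0$ if $v<u$.
\item[(iv)] $N=\bC$ if $(v,\nu)=(u,\mu)=\lambda_u$.
\end{enumerate}
Moreover $H^{>0}(Y_w,\Delta(v,\nu)^\vee)=0$ for every $w$.
\end{proposition}

\begin{pf}
In $\cB\times\cB$ consider the reduced closed subsets
$$R=\{Y_u(x)\cap Y_{v^*}(x')\ne\emptyset\},\qquad
R'=\{Y_u(x)\cap\partial Y_{v^*}(x')\ne\emptyset\}.$$
The structure sheaves of $Z_u\times_YZ_{v^*}$ and
$Z_u\times_Y\partial Z_{v^*}$ have derived images $\cO_R$ and
$\cO_{R'}$. Indeed, all factors are flat over $Y$, so we may replace
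$Z_u$ by its Bott--Samelson resolution. The direct image is then
computed by a sequence of push-forwards and pull-backs along the maps
$\cB\times\cB\to H/P^\alpha\times\cB$, and Lemma \ref{split}(a)
applies at each step. Hence
$$N=R\Gamma(\cB\times\cB,\ \mathcal{J}\otimes(\cL_\mu\boxtimes
\cL_{\nu^*})),\qquad \mathcal{J}=\ker(\cO_R\to\cO_{R'}).$$
Lemma \ref{split}(b) now gives (i). Restricting $\mathcal{J}$ to
$\{x\}\times\cB$, with $u=w$, gives the last assertion.

(ii) The module $N$ is a submodule of the quotient
$H^0(R,\cL_\mu\boxtimes\cL_{\nu^*})$ of $V_\mu\otimes V_\nu^*$. So we
may assume $\nu=\mu$. Let $s$ be a nonzero invariant section on
$\cB\times\cB$. Then $\dim N^H\le1$, with equality exactly when the
set $\{s\ne0\}$ meets $R$ but not $R'$. Every point of this set is
conjugate to a point $(hB,w_0B)$ with $h\in P_\mu$. At such a point
$Y_u(x)=Y_u$, and $Y_{v^*}(x')$ is the opposite Schubert variety of
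$v$. So the set meets $R$ if and only if $Y_v\subseteq Y_u$, and it
meets $R'$ if and only if $Y_v\subsetneq Y_u$.

(iii) At a point of $R\setminus R'$, the intersection
$Y_u(x)\cap Y_{v^*}(x')$ is a nonempty projective subset of an affine
cell, so it is finite. This forces $\ell(u)\le\ell(v)$. In the case of
equality the intersection number of the two varieties is positive, so
$u=v$. Thus $R=R'$ if $v<u$.

(iv) Here $R=\cB\times\cB\ne R'$. Let $\omega_\alpha$ occur in
$\theta_u$. Then any translate of $P^\alpha Y_u$ meets $Y_{u^*}(x')$
in positive dimension, so it meets $\partial Y_{u^*}(x')$. This says
that $R'$ surjects onto $H/P^\alpha\times\cB$. Hence $R'$ contains the
unique $H$-stable prime divisor which does so, namely the divisor of
the invariant section of
$\cL_{\omega_\alpha}\boxtimes\cL_{\omega_\alpha^*}$. Every element of
$N$ is therefore a multiple of the product $s$ of these sections. We
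conclude by (ii).
\end{pf}

\subsection{Construction of the collection}

\begin{theorem}\label{flag}
The variety $Y=H/P$ has a positive full collection such that
$$H^1(\gamma,F_i|_\gamma)=0=H^1(\gamma,E_i^\vee|_\gamma)$$
for every translate $\gamma$ of a Schubert curve.
\end{theorem}

\begin{pf}
Choose a total order $\prec$ on $\Omega$ such that
$(v,\nu)\prec(u,\mu)$ if $|\nu|<|\mu|$, and $(v,\mu)\prec(u,\mu)$ if
$v<u$. Each element has finitely many predecessors. We say that a
homogeneous bundle has {\it leading term} $\lambda$ if $L(\lambda)$
occurs once as a composition factor and all the other factors precede
it.

\smallskip\noindent{\it Step 1: leading terms.} The fibre of
$\nabla(u,\mu)$ at the base point is the space of sections of
$\cL_\mu$ on the closure of $Pu^{-1}B/B$. Its weights have norm at
most $|\mu|$. Those of norm $|\mu|$ are the $-w\mu$ with
$w^{-1}P\in Y_u$, each with multiplicity one. So $\nabla(\lambda)$ has
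leading term $\lambda$. The same description of the weights of maximal
norm shows that
\begin{equation}\label{tensor}
\nabla(\lambda_u)\otimes V_\mu\quad\mbox{has leading term}\quad
(u,\theta_u+\mu).
\end{equation}

An extremal section does not vanish at a torus fixed point of its own
weight. Hence the weights of norm $|\mu|$ in the fibre of
$\Delta(u,\mu)$ lie in $-W_Pu^{-1}\mu$, and have multiplicity one. If
$L(\lambda)$ did not occur in $\Delta(\lambda)$, then by induction
$\Delta(\lambda)$ would lie in the subcategory of $\D^H(Y)$ generated
by the preceding $\Delta(\lambda')$. This contradicts Proposition
\ref{pair}(ii). So $\Delta(\lambda)$ also has leading term $\lambda$.

Together with Proposition \ref{pair}(ii), this shows that the
$\Delta(\lambda)$ form an exceptional collection in $\D^H(Y)$, with
dual objects $\nabla(\lambda)$. It is positive. Applying Proposition
\ref{glue}(a) to its initial segments, we get homogeneous bundles
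$\cT(\lambda)$ with leading term $\lambda$, lying in
$\langle\nabla\rangle_+\cap\langle\Delta\rangle_-$. (These are tilting
modules in the sense of Ringel \cite{Ri}.) By Proposition
\ref{pair}(i), the {\it non-equivariant} groups
$\Ext_Y^{>0}(\cT(\lambda),\cT(\lambda'))$ vanish.

\smallskip\noindent{\it Step 2: an exceptional collection on $Y$.}
This step follows \cite{SK}. Let $S_u$ be the right mutation of
$\nabla(\lambda_u)$ in $\D^H(Y)$ through the finite exceptional
collection
$$\{\nabla(v,\nu):\ (v,\nu)\prec\lambda_u,\ v>u\}.$$
Thus $S_u$ is an iterated extension of $\nabla(\lambda_u)$, taken
once, and of shifts of bundles $\nabla(v,\nu)$ with $v>u$.

It is also an iterated extension of the objects
$\RHom(S_u,\nabla(\lambda))^{H,*}\otimes\Delta(\lambda)$ with
$\lambda\preceq\lambda_u$, where $*$ denotes the dual complex. By
construction the terms $\lambda=(v,\nu)$ with $v>u$ vanish, and no
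$(u,\nu)$ precedes $\lambda_u$. So $S_u$ is an iterated extension of
$\Delta(\lambda_u)$, taken once, and of shifts of bundles
$\Delta(v,\nu)$ with $v<u$. Parts (iii) and (iv) of Proposition
\ref{pair} now give
$$\RHom_Y(S_u,S_u)=\bC,\qquad\RHom_Y(S_v,S_u)=0\quad(v<u).$$
Hence the $S_u$, in decreasing order, form an exceptional collection
in $\D(Y)$.

\smallskip\noindent{\it Step 3: reordering.} Number $W/W_P$ so that
$\lambda_{u_1}\prec\cdots\prec\lambda_{u_m}$, and put
$\cT_i=\cT(\lambda_{u_i})$. Consider the subcategory of $\D(Y)$
generated by the $L(\lambda')$ with $\lambda'\preceq\lambda$. By
\eqref{tensor}, it grows only when $\lambda$ is one of the
$\lambda_{u_i}$. At that stage it is
$$\cA_i=\langle S_{u_1},\ldots,S_{u_i}\rangle=
\langle\cT_1,\ldots,\cT_i\rangle,$$
and $S_{u_i}\simeq L(\lambda_{u_i})\simeq\cT_i$ in $\cA_i/\cA_{i-1}$.
The category $\cA_m$ contains all line bundles, so it is $\D(Y)$.

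Now $\cA_i$ is generated by a subcollection of the collection of Step
2. Mutating $S_{u_i}$ to the right end of this subcollection gives an
exceptional object $E_i$ with $\RHom(E_i,\cA_{i-1})=0$ and
$E_i\simeq\cT_i$ in $\cA_i/\cA_{i-1}$. By Proposition \ref{glue}(b),
$(E_i)$ is a positive full collection, with
$F_i\in\langle\nabla\rangle_+$ and
$E_i^\vee\in\langle\Delta^\vee\rangle_+$. The bundles $\nabla$ have no
$H^1$ on $\gamma$, being globally generated. Neither have the bundles
$\Delta^\vee$, by the last assertion of Proposition \ref{pair}.
\end{pf}

\section{Tilting bundles on the wonderful compactification}

\subsection{Complete collineations}

Let $\sigma:\mathcal{U}\to\mathcal{V}$ be a map of vector bundles of
equal rank on a smooth variety $Y$, with maximal corank $n$. Assume
that at every point the derivative
$T_yY\to\Hom(\ker\sigma_y,\operatorname{coker}\sigma_y)$ is
surjective. Put $Y^{(n+1)}=Y$. For $k=n,\ldots,1$, let
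$C_k\subset Y^{(k+1)}$ be the strict transform of the locus of corank
$\ge k$, and let $Y^{(k)}$ be its blow-up. We write $D_k$ for the
exceptional divisor and its strict transforms. Since $C_1$ is a
divisor, $Y^{(1)}=Y^{(2)}$, and we call this variety $\tY$.

Locally $\sigma$ is a smooth pull-back of the generic square matrix.
So the theory of complete collineations \cite{Va} gives the following.
\begin{enumerate}
\item[(C1)] $C_k$ is smooth of codimension $k^2$ and transversal to
the $D_j$ with $j>k$. The $D_k$ are smooth and have normal crossings.
\item[(C2)] Consider the variety of triples $(y,K,J)$, where
$K\subset\ker\sigma_y$ has dimension $k$ and
$J\supset\operatorname{im}\sigma_y$ has codimension $k$. Then $C_k$ is
obtained from it by the same construction, applied to
$\mathcal{U}/K\to J$.
\item[(C3)] The normal bundle of $C_k$ is
$\mathcal{H}om(K,\mathcal{V}/J)(-\sum_{j>k}D_j)$. On
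$D_k=\bP\,\mathcal{H}om(K,\mathcal{V}/J)$, the later blow-ups induce
the fibrewise blow-ups of the rank strata.
\end{enumerate}

For the tautological map on $\bP(\End\bC^N)$, the variety $\tY$ is the
wonderful compactification of $PGL_N$. By (C2), $C_k$ is then a
homogeneous bundle over a product of two Grassmannians, with fibre the
wonderful compactification of $PGL_{N-k}$.

\subsection{The orthogonal and symplectic groups}

Let $V$ be an orthogonal or symplectic space of dimension $2n$ or
$2n+1$, and let $G=SO(V)$ or $Sp(V)$. Let $V_1$ and $V_2$ be copies of
$V$ with opposite forms. Let $Y=Y(V)$ be the connected component of
the variety of maximal isotropic subspaces $L\subset V_1\oplus V_2$
which contains the graphs of the elements of $G$. It is a flag
variety, and a $G\times G$-equivariant compactification of $G$.

Let $\sigma:L\to V_2$ be the projection, and put $I_i=L\cap V_i$. Then
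$\ker\sigma=I_1$ and $\operatorname{coker}\sigma=I_2^*$. The tangent
space to $Y$ is $\Lambda^2L^*$ or $S^2L^*$, and it surjects onto
$I_1^*\otimes I_2^*$. So \S3.1 applies, and defines a variety
$\tY(V)$. Compactifications of this kind were studied by Huruguen
\cite{Hu}.

Let $\Sigma_k$ be the variety of pairs of isotropic $k$-dimensional
subspaces $I_1\subset V_1$, $I_2\subset V_2$. The triples in (C2) are
the $(L,I_1,I_2)$ with $I_1\oplus I_2\subset L$. Hence, for $k<n$,
\begin{equation}\label{centre}
C_k\mbox{ is a homogeneous bundle over }\Sigma_k\mbox{ with fibre }
\tY(V'),
\end{equation}
where $V'=I_1^\perp/I_1$. The stabilizer acts on the fibre through its
Levi quotient. The centre $C_n$ is $\Sigma_n$ in types $B$ and $C$. In
type $D$ it consists of two of the four components of $\Sigma_n$, and
we write $D_n=D_n^+\sqcup D_n^-$.

In types $C$ and $D$ the element $\iota=(1,-1)$ of $G\times G$ acts on
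$Y$ with fixed locus $C_n$. So it acts on $Y^{(n)}$ as a reflection in
$D_n$. By (C1) the later blow-ups commute with the quotient by
$\iota$. We denote these smooth quotients by a bar. Thus
$\bar Y^{(k)}$ is the blow-up of $\bar Y^{(k+1)}$ along $\bar C_k$,
for $k<n$.

In type $D$, with $n\ge2$, the fibres $\gamma$ of
$C_{n-1}\to\Sigma_{n-1}$ are strict transforms of lines in the spinor
variety $Y$. Each meets $D_n^+$ and $D_n^-$ once, and
$\gamma\to\bar\gamma$ is a double cover branched at these two points.
By (C3) the normal bundle of $C_{n-1}$ restricts to
$\cO(-2)^{\oplus m}$ on $\gamma$, where $m=(n-1)^2$. It is the
pull-back of the normal bundle of $\bar C_{n-1}$. Therefore
\begin{equation}\label{normal}
N_{\bar C_{n-1}}|_{\bar\gamma}\simeq\cO(-1)^{\oplus m}.
\end{equation}
Again by (C3), for $k\le n-1$ the divisor
$\bar D_{n-1}\subset\bar Y^{(k)}$ is the fibre product over
$\Sigma_{n-1}$ of $\bar C_{n-1}$ and of an iterated blow-up of
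$M=\bP(I_1^*\otimes I_2^*)$. In particular it is ruled by copies of
the curves $\bar\gamma$.

\begin{proposition}\label{model}
Let $X$ be the wonderful compactification of $G_{ad}$. In type $B$ we
have $\tY=X$, and in type $C$ we have $\tY/\iota=X$. In type $D$, with
$n\ge2$, $\tY/\iota$ is the blow-up of $X$ along an orbit closure of
codimension two. The exceptional divisor is $\bar D_{n-1}$, and the
contracted curves are the $\bar\gamma$.
\end{proposition}

\begin{pf}
By Witt's theorem, the $G\times G$-orbits in $Y$ are the connected
components of the corank strata. The stabilizer of $L$ contains
$GL(I_1)\times GL(I_2)$, which acts in the standard way on the normal
space $I_1^*\otimes I_2^*$. The iterated blow-up of a matrix space
along its rank strata is a regular embedding of the general linear
group. It follows that $\tY$ is a regular compactification of $G$.

Consider the cocharacter $e_k=(1,\ldots,1,0,\ldots,0)$ with $k$
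entries equal to one. Along it, $\sigma$ is the diagonal matrix with
$k$ entries $t$ and the other entries $1$. So $e_k$ spans the ray of
$D_k$. In type $D$ the rays of $D_n^\pm$ are spanned by
$e_n^\pm=(1,\ldots,1,\pm1)$. The quotient by $\iota$ has the same fan,
taken in the coweight lattice.

The fundamental coweights are $e_1,\ldots,e_n$ in type $B$, and
$e_1,\ldots,e_{n-1},e_n/2$ in type $C$. This proves the first two
assertions. In type $D$ they are $e_1,\ldots,e_{n-2},e_n^-/2,e_n^+/2$.
Since $e_{n-1}=e_n^-/2+e_n^+/2$ and $D_n^+\cap D_n^-=\emptyset$, the
fan is the star subdivision of the chamber at $e_{n-1}$. The boundary
divisors of $X$ pull back to $\bar D_1,\ldots,\bar D_{n-2}$ and
$\bar D_n^\pm+\bar D_{n-1}$. By \eqref{normal} these all have degree
zero on $\bar\gamma$, so $\bar\gamma$ is contracted.
\end{pf}

In type $D$ we need to perform this contraction before the other
blow-ups.

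\begin{lemma}\label{flip}
Let $G=SO_{2n}$ with $n\ge4$. The standard flip of $\bar Y^{(n)}$
along $\bar C_{n-1}$ is a smooth projective variety $U^{(n-1)}$. There
is a sequence of smooth blow-ups
$$X=U^{(2)}\to U^{(3)}\to\cdots\to U^{(n-1)} .$$
The centre in $U^{(k+1)}$ is a homogeneous bundle over $\Sigma_k$,
with fibre the wonderful compactification of $PSO_{2n-2k}$.
\end{lemma}

\begin{pf}
By \eqref{normal} and the Fujiki--Nakano criterion \cite{FN}, the
curves $\bar\gamma$ in $\bar Y^{(n-1)}$ can be contracted. This gives
a compact complex manifold $U=U^{(n-1)}$, and $\bar Y^{(n-1)}$ is its
blow-up along $M=\bP(I_1^*\otimes I_2^*)$.

Suppose that we have the contraction $q:\bar Y^{(k+1)}\to U^{(k+1)}$
of the curves $\bar\gamma$. It is a smooth blow-up, with exceptional
divisor $E=\bar D_{n-1}$ and centre $M'$, say. By (C1) and (C3),
$C=\bar C_k$ is transversal to $E$, and $C\cap E=q^{-1}(M'')$ for a
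smooth $M''\subset M'$. The sheaves
$\mathcal{I}_C(-aE)|_E=q^*\mathcal{I}_{M''}\otimes\cO(a)$, for
$a\ge1$, have no $R^1q_*$. By the theorem on formal functions,
$R^1q_*\mathcal{I}_C(-E)=0$. So local equations of $M''$ in $M'$ lift
to functions on $U^{(k+1)}$ whose pull-backs vanish on $C$. These
functions define a submanifold transversal to $M'$. Its inverse image
is smooth, contains $C$ and has the same dimension, so it equals $C$
near $E$.

Thus $q(C)$ is smooth and transversal to $M'$. Let $U^{(k)}$ be its
blow-up. Transversal blow-ups commute, so $U^{(k)}$ is the contraction
of the curves $\bar\gamma$ in $\bar Y^{(k)}$. By Proposition
\ref{model}, $U^{(2)}=X$. The same proposition, applied to the fibres
in \eqref{centre}, identifies $q(C)$.

It remains to show that $U$ is projective. Since $X\to U$ is a
composite of $n-3$ blow-ups, $b_2(U)=3$. The unique closed orbit of
$U$ is the locus of rank one tensors in $M$. It parametrizes pairs of
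isotropic flags of type $(n-2,n-1)$. So $X\to U$ contracts the
Schubert curves in the closed orbit of $X$ attached to the first $n-3$
simple roots. It follows that $H^2(U,\mathbb{Q})$ is spanned by the
three nef classes $\omega_{n-2},\omega_{n-1},\omega_n$. The morphism
on $X$ defined by their sum therefore factors through a map
$\psi:U\to\bP^N$, and every curve contracted by $\psi$ is numerically
trivial.

The map $\psi$ is injective on the closed orbit, which contains all
$T\times T$-fixed points of the projective variety $M$. Hence $\psi$
is finite on $M$: otherwise some fibre would be torus stable of
positive dimension, and would contain two fixed points. Suppose that
$\psi$ is not finite on $U$. By equivariance, some contracted
irreducible curve meets the closed orbit. Being numerically trivial,
this curve lies in the images of both $\bar D_n^+$ and $\bar D_n^-$.
These two divisors intersect in $M$, which is a contradiction. So
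$\psi$ is finite and $U$ is projective.
\end{pf}

\subsection{The main theorem}

\begin{theorem}\label{main}
The wonderful compactification $X$ of a semisimple adjoint group of
classical type is positive, and so is every orbit closure in $X$. In
particular they all have tilting bundles.
\end{theorem}

\begin{pf}
We use induction on the dimension of the group. By Theorem \ref{flag}
and Lemma \ref{fib}, a homogeneous bundle over a flag variety is
positive if its fibre is a smaller wonderful compactification of
classical type, on which the stabilizer acts through its Levi
quotient. (Here we take Levi subgroups in the simply connected cover.)
This covers the proper orbit closures in $X$, and all the centres
which occur below. By Lemma \ref{fib} we may assume that the group is
simple.

\smallskip\noindent{\it Types $A$ and $B$.} Here $X$ is obtained from
a flag variety by blowing up the centres $C_k$. Apply Theorem
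\ref{flag} and Corollary \ref{moves}(a).

\smallskip\noindent{\it Type $C_n$, $n\ge2$.} The fixed locus of
$\iota$ is a flag variety of codimension $n^2$. So $\bar Y^{(n)}$ is
positive by Theorem \ref{flag} and Corollary \ref{moves}(b). By
Proposition \ref{model}, $X$ is obtained from it by blowing up the
centres $\bar C_k$, whose fibres over $\Sigma_k$ are the wonderful
compactifications of $PSp_{2n-2k}$. Apply Corollary \ref{moves}(a).

\smallskip\noindent{\it Type $D_n$, $n\ge4$.} Take the collection
$(E_i)$ of Theorem \ref{flag} on the spinor variety $Y$. Corollary
\ref{moves}(b) gives a positive full collection on $\bar Y^{(n)}$. We
claim that it satisfies \eqref{bal} on the curves $\bar\gamma$.

An object supported on $\bar D_n$ restricts to a complex with finite
support on $\bar\gamma$. If this complex is connective it has no
$H^1$. So we need only consider $\rho_*g^*E_i$ and $\rho_*g^*F_i$. The
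inverse image of $\bar\gamma$ under the flat double cover $\rho$ is
$\gamma$, which $g$ maps isomorphically onto a line in $Y$. Moreover
$\omega_{\gamma/\bar\gamma}\simeq\rho^*\cO(1)$. Base change and
duality therefore give
$$(\rho_*g^*F_i)|_{\bar\gamma}\simeq\rho_*(F_i|_\gamma),\qquad
(\rho_*g^*E_i)^\vee|_{\bar\gamma}\otimes\cO(-1)\simeq
\rho_*(E_i^\vee|_\gamma).$$
Every line in $Y$ is a translate of the Schubert curve. By Theorem
\ref{flag} neither complex has $H^1$, and the claim follows.

The $\bP^1$-bundle $\bar C_{n-1}\to\Sigma_{n-1}$ has a section, so it
is a projectivized vector bundle. By \eqref{normal}, Lemma \ref{flip}
and Corollary \ref{moves}(c), $U^{(n-1)}$ is positive. By Lemma
\ref{flip} and Corollary \ref{moves}(a), so is $X$.

\smallskip
In every case Proposition \ref{glue}(a) provides the tilting bundle.
\end{pf}

\begin{example}\rm
Let us count the objects for $PSO_8$. The spinor variety $Y$ has $128$
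of them, which give $256$ objects equivariant for $\iota$. Passing to
$\bar Y^{(4)}$ adds $14\cdot2\cdot8^2=1792$ objects. The flip adds
$7\cdot32^2=7168$. The last blow-up has as centre a
$\bP^3\times\bP^3$-bundle over $\Sigma_2$, and adds
$3\cdot24^2\cdot16=27648$. The total is $36864=192^2=|W|^2$, which is
the number of $T\times T$-fixed points in $X$.
\end{example}

\subsection{Regular compactifications and K-theory}

\begin{theorem}\label{cofinal}
Let $G$ be of classical type with connected centre. Every regular
compactification of $G$ is dominated by a projective regular
compactification all of whose orbit closures, including the variety
itself, are positive and hence have tilting bundles.
\end{theorem}

\begin{pf}
The map $G\to G_{ad}$ is a torsor under the centre, which is a torus.
A basis of its characters gives $G\times G$-linearized line bundles on
$G_{ad}$. Extend them to line bundles $L_i$ on the wonderful
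compactification. The fibre product $X_0$ of the
$\bP(\cO\oplus L_i)$ is a projective regular compactification of $G$.
Its orbit closures are towers of projectivized bundles over orbit
closures in the wonderful compactification. They are positive by
Theorem \ref{main} and Lemma \ref{fib}.

This property is preserved by blowing up an orbit closure. Indeed,
each new orbit closure is either the blow-up of an old one along an
old one, or a projectivized vector bundle over an old one. Finally, by
De Concini and Procesi \cite[\S2]{DP2}, a suitable sequence of star
subdivisions of two dimensional cones turns the fan of $X_0$ into a
refinement of any given fan with the same support.
\end{pf}

\begin{corollary}\label{kth}
Let $X$ be one of the positive varieties of Theorems \ref{main} and
\ref{cofinal}. There are $\tG\times\tG$-equivariant vector bundles
$\cT_1,\ldots,\cT_m$ on $X$ whose sum is tilting and whose classes
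form a basis of $K_{\tG\times\tG}(X)$ over $R(\tG)\otimes R(\tG)$, and
of $K(X)$ over $\mathbb{Z}$. In this basis the entries of the
equivariant Euler form are the characters of the representations
$\Hom(\cT_i,\cT_j)$.
\end{corollary}

\begin{pf}
Put $K=\tG\times\tG$, and linearize a positive full collection
$(E_i)$. Then $\D^K(X)$ has a semiorthogonal decomposition into the
categories $E_i\otimes\D^K(pt)$, so the classes $[E_i]$ form a basis
over $R(K)$. Since $K$ is reductive, the complex $C$ in the proof of
Proposition \ref{glue}(a) can be chosen equivariant, by taking an
equivariant minimal projective resolution over $\End(\cT')$. Then
$\cT_i$ is equivariant, and $[\cT_i]-[E_i]$ is an $R(K)$-linear
combination of the $[E_j]$ with $j<i$.
\end{pf}

\noindent{\bf Concluding Remarks:}
\begin{enumerate}
\item {\it Exceptional groups.} Sections 1 and 2 are valid in every
type. The restriction to classical type enters only through the
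existence of a flag variety compactifying a group isogenous to
$G_{ad}$. We have no substitute for it in types $G_2$, $F_4$, $E_6$,
$E_7$ and $E_8$.

\item {\it Other fans.} To reach an arbitrary projective regular
compactification by this method, one would have to carry conditions
such as \eqref{bal} through a long sequence of flips. We do not know
how to do this even for a torus.
\end{enumerate}

\end{document}
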